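# Density of $d$-pleated surfaces: a counterexample, and full measure for typical laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maloni, Martone, Mazzoli and Zhang proved that, for every maximal geodesic lamination $\lambda$ on a closed surface, each component of the $\mathrm{PGL}_d(\mathbb C)$-character variety contains exactly one component of the space of $d$-pleated surfaces with pleating locus $\lambda$. They conjectured that this space is always dense. We disprove the conjecture in every genus, for every $d$, and in every component. We also strengthen their theorem for typical $\lambda$. Pleated surfaces have full measure for a residual set of laminations and all $d$, and for almost every lamination when $d=2,3$.

## 1. Introduction

Let $S$ be a closed oriented hyperbolic surface of genus $g\ge2$. Put $\Gamma=\pi_1S$, $G=\mathrm{PGL}_d(\mathbb C)$ and $H_d=\mathrm{Hom}(\Gamma,G)$. Let $\lambda$ be a maximal geodesic lamination.

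A representation $\rho\in H_d$ is *$\lambda$-Borel Anosov* if its flat bundle has a dominated splitting of every index over the geodesic flow on $T^1\lambda$. It then has an equivariant limit map $\xi$ from the endpoints of leaves of $\tilde\lambda$ to the manifold $\mathcal F$ of complete flags in $\mathbb C^d$. It is a *$d$-pleated surface* if, in addition, $\xi$ sends the vertices of every plaque to three flags in general position. These representations form an open set $\mathcal R(\lambda,d)\subset H_d$ [MMMZ1].

The best previous result is the main theorem of [MMMZ2], which extends Bonahon's work [Bon] on $d=2$:

> Each of the $d$ components of $H_d/G$ contains exactly one component of $\mathcal R(\lambda,d)/G$. That component is diffeomorphic to $\mathbb R^n\times(\mathbb R/2\pi\mathbb Z)^n$, where $n=(d^2-1)(2g-2)$.

The authors present this as a first step towards the following conjecture, stated in both papers.

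**Conjecture.** For every maximal $\lambda$, the set $\mathcal R(\lambda,d)$ is dense in $H_d$. Equivalently, $\mathcal R(\lambda,d)/G$ is dense in $H_d/G$.

The analogue for ideal triangulations of punctured surfaces holds by Fock–Goncharov [FG]. Related cocycles over measured foliations of the once-punctured torus are studied in [GMB]. To my knowledge the conjecture was open even for $d=2$.

Let $\mathcal M\subset\mathcal{PML}$ be the set of projective measured laminations with maximal support. It is residual and has full Lebesgue (Thurston) measure. We use the same letter for an element of $\mathcal M$ and its support.

**Theorem 1 (the conjecture is false).** There is a dense set of minimal, uniquely ergodic laminations $\lambda\in\mathcal M$ with the following property. For every $d\ge2$, every component of $H_d$ contains a nonempty open set of representations that have no dominated splitting of any index over $T^1\lambda$. In particular, $\mathcal R(\lambda,d)$ is not dense in any component.

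**Theorem 2.** For a residual set of $\lambda\in\mathcal M$, the set $\mathcal R(\lambda,d)$ has full Lebesgue measure in $H_d$ for every $d\ge2$.

**Theorem 3.** If $d\in\{2,3\}$, then $\mathcal R(\lambda,d)$ has full Lebesgue measure in $H_d$ for almost every $\lambda\in\mathcal M$.

For the laminations of Theorems 2 and 3, each copy of $\mathbb R^n\times(\mathbb R/2\pi\mathbb Z)^n$ found in [MMMZ2] is therefore open, dense and conull in its component. Theorem 1 shows that the exceptional laminations cannot be removed. I do not prove Theorem 3 for $d\ge4$.

Theorem 1 uses Ghys's iterated commutators [Gh], which Rebelo and Roeder [RR] applied to dynamics on cubic surfaces. Theorem 2 comes from a stability estimate near laminations with one closed leaf. The estimate is uniform for large representations, and Theorem 3 combines it with the invariance of Goldman's volume.

## 2. Conventions and quoted results

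Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\Gamma$. For an element of $G$, norms, singular values $\sigma_1\ge\dots\ge\sigma_d$, and moduli of entries and eigenvalues refer to a lift to $\mathrm{SL}_d(\mathbb C)$. Let $\|\rho\|$ be the largest norm of the image of a generator or its inverse. Write $\mathrm{Mod}$ for the mapping class group and $|\mu|$ for the length of $\mu\in\mathcal{ML}$.

We use standard facts about laminations [CEG, FLP], including the following.

- Laminations in $\mathcal M$ are minimal.
- If $\mu_n\to\lambda\in\mathcal M$ in $\mathcal{PML}$, then the supports converge in the Hausdorff topology.
- Hausdorff convergence implies convergence of tangent directions.
- A Hausdorff limit of maximal laminations is maximal, and the plaques converge to its plaques.

We also use five results from the literature.

**(F1)** The variety $H_d$ has $d$ connected components, each irreducible. They are distinguished by the root of unity $\prod[A_i,B_i]$, where $A_i,B_i$ lift $\rho(a_i),\rho(b_i)$ [Li]. Irreducible representations are smooth points [Go].

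For $\zeta^d=1$, let $p_\zeta$ send $a_1$ to $\mathrm{diag}(1,\zeta,\dots,\zeta^{d-1})$, send $b_1$ to the cyclic permutation matrix, and send the other generators to $1$. The representations $p_\zeta$ have abelian image in $G$, and each component contains one of them.

**(F2)** For every maximal $\lambda$, the open set $\mathcal R(\lambda,d)$ meets every component of $H_d$ [MMMZ2, Theorem B].

**(F3)** Fix $o\in\tilde S$ and $D>\operatorname{diam}S$. Let $\Gamma_\lambda$ consist of those $\eta$ for which some leaf of $\tilde\lambda$ passes within $D$ of both $o$ and $\eta o$. Then $\rho$ has a dominated splitting of index $k$ over $T^1\lambda$ if and only if, for some $c,c'>0$,
$$\log\frac{\sigma_k}{\sigma_{k+1}}(\rho(\eta))\ge c\operatorname{dist}(o,\eta o)-c'\qquad(\eta\in\Gamma_\lambda).$$
In the Borel Anosov case, suppose $\eta_jo$ tends to an endpoint $v$ of a leaf, staying a bounded distance from that leaf. Then $\xi(v)$ is the limit of the flags spanned by the longest axes of the ellipsoids $\rho(\eta_j)(\text{unit ball})$. This is due to Wang [W]; as in [MMMZ1], we use it for projective representations. In particular, these notions are $\mathrm{Mod}$-equivariant.

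**(F4)** A dominated splitting over a compact invariant set extends to the maximal invariant set of a compact neighbourhood [BDV, Appendix B]. So if $\rho$ has a dominated splitting over $T^1\lambda$, there is $c>0$ such that $\log\|\rho(\delta)\|\ge c|\delta|$ for all $\delta\in\Gamma$ whose closed geodesic stays sufficiently close to $T^1\lambda$.

**(F5)** A pair $(\lambda,\mu)\in\mathcal{ML}^2$ *fills* if $i(\lambda,\cdot)+i(\mu,\cdot)>0$ on $\mathcal{ML}\setminus\{0\}$. Filling pairs correspond homeomorphically to marked nonzero quadratic differentials $q(\lambda,\mu)$, with vertical foliation $\lambda$, horizontal foliation $\mu$ and area $i(\lambda,\mu)$ [GM].

Filling is an open dense condition, and so is having only simple zeros. Hence
$$\mathcal P=\{([\lambda],[\mu]):\text{the pair fills and }q(\lambda,\mu)\text{ has only simple zeros}\}$$
is open and dense in $\mathcal{PML}^2$.

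## 3. The counterexample

### 3.1. Commutators

Given group elements $f,h$, define
$$f_0=f,\quad h_0=h,\qquad f_{n+1}=[f_n,h_n],\quad h_{n+1}=[f_n^{-1},h_n].\tag{1}$$
If $f,h$ freely generate a free group, then $[f,h]$ and $[f^{-1},h]$ do not commute, so they also freely generate a free group. In that case $f_n$ is a nontrivial element of the $n$-th derived subgroup, and its word length tends to infinity.

**Lemma 4** (after Ghys). Let $f,h$ be automorphisms of a complex manifold that fix a point $p$ and have derivative the identity there. Then $f_n^{\pm1}\to\mathrm{id}$ uniformly on a neighbourhood of $p$.

*Proof.* Work in a chart centred at $p$, with balls $B_r$. Call $a$ *$(r,\varepsilon)$-small* if $|a^{\pm1}(z)-z|\le\varepsilon$ on $B_r$.

Suppose $a=\mathrm{id}+\alpha$ and $b=\mathrm{id}+\beta$ are $(r,\varepsilon)$-small. By Cauchy's estimate, $\alpha$ and $\beta$ are $\frac14$-Lipschitz on $B_{r-4\varepsilon}$. For $z\in B_{r-7\varepsilon}$, put $y=a^{-1}b^{-1}z$. Then $y,ay,by\in B_{r-4\varepsilon}$, and
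$$[a,b]z-z=aby-bay=\big(\alpha(by)-\alpha(y)\big)-\big(\beta(ay)-\beta(y)\big).$$
This has norm at most $\varepsilon/2$. The same holds for $[b,a]$, so $[a,b]$ is $(r-7\varepsilon,\varepsilon/2)$-small.

For small $r$, both $f$ and $h$ are $(r,r/28)$-small. By induction, $f_n$ and $h_n$ are $(r/2,\,2^{-n}r/28)$-small. ∎

Let $S_0$ be $S$ with an open disc removed. Its mapping class group acts holomorphically on $\mathrm{Hom}(\pi_1S_0,G)=G^{2g}\supset H_d$. It also acts on $\mathcal{ML}(S)$ through $\mathrm{Mod}$. Its Torelli subgroup $\mathcal I$ fixes each $p_\zeta$, because $p_\zeta$ has abelian image. Let $K\lhd\mathcal I$ consist of the elements whose derivative is the identity at every $p_\zeta$, for every $d$.

The Dehn twist $T$ about the separating curve $e=[a_g,b_g]$ belongs to $K$. Indeed, it conjugates $a_g$ and $b_g$ by $e^{\pm1}$ and fixes the other generators. We have $p_\zeta(a_g)=p_\zeta(b_g)=1$, and the commutator map $G^2\to G$ has derivative zero at $(1,1)$.

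### 3.2. Ping-pong in $K$

**Lemma 5.** There are $f,h\in K$ and disjoint nonempty compact sets $V_s\subset\mathcal{PML}$, indexed by $s\in\{f^{\pm1},h^{\pm1}\}$, such that:

1. $V_s\times V_t\subset\mathcal P$ whenever $s\ne t$;
2. if $[\mu]\notin V_{s^{-1}}$, then $[s\mu]\in V_s$ and $|s\mu|\ge2|\mu|$.

*Proof.* Since $\mathcal P$ is open and dense, there are disjoint compact sets $V_1,\dots,V_4$, with nonempty interiors, such that $V_i\times V_j\subset\mathcal P$ for $i\ne j$.

The Torelli group of $S$ is normal and contains pseudo-Anosov elements [Th], and $\mathrm{Mod}$ acts minimally on $\mathcal{PML}$. So for each $i$ there is $\psi\in\mathcal I$ that is pseudo-Anosov on $S$ and has attracting point $\psi^+$ in the interior of $V_i$.

On compact sets avoiding $\psi^\mp$, we have $\psi^{\pm n}\to\psi^\pm$ uniformly. On these sets also $|\psi^{\pm n}\mu|/|\mu|\to\infty$ uniformly, because $i(\psi^{\pm n}\mu,\psi^\mp)=\theta^ni(\mu,\psi^\mp)$, where $\theta>1$ is the dilatation.

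Since $i(\psi^-,e)>0$, the twists $T^{\pm1}$ do not fix $[\psi^-]$. Hence, for large $n$, the element $y_i=\psi^nT\psi^{-n}\in K$ satisfies
$$[y_i^{\pm1}\mu]\in V_i,\qquad|y_i^{\pm1}\mu|\ge2|\mu|\qquad\text{for }[\mu]\notin V_i.$$
Take $f=y_1y_2$, $h=y_3y_4$ and $(V_f,V_{f^{-1}},V_h,V_{h^{-1}})=(V_1,V_2,V_3,V_4)$. ∎

### 3.3. Proof of Theorem 1

**The lamination.** Choose a simple closed curve $c$ outside the four sets $V_s$. A reduced word of length $k$ in $f,h$ multiplies $|c|$ by at least $2^k$. Thus $f,h$ generate a free group freely. With $f_n$ as in (1), the simple closed curves $c_n=f_n(c)$ have lengths tending to infinity.

Pass to a subsequence so that $[c_n]\to[\lambda]$ in $\mathcal{PML}$ and the words $f_n$ converge letter by letter to an infinite reduced word $s_1s_2\cdots$. None of these choices depends on $d$.

**It is maximal and uniquely ergodic.** Put $w_k=s_1\cdots s_k$. For large $n$ we have $[w_k^{-1}c_n]\in V_{s_{k+1}}$, so $[w_k^{-1}\lambda]\in V_{s_{k+1}}$. Since $s_{k+1}\ne s_k^{-1}$, Lemma 5 gives $|w_{k-1}^{-1}\lambda|\ge2|w_k^{-1}\lambda|$. Therefore
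$$\varepsilon_k:=|w_k^{-1}\lambda|\longrightarrow0.$$

Choose $[\mu]\in V_t$ with $t\ne s_1$, scaled so that $i(\lambda,\mu)=1$. Then $[w_k^{-1}\mu]\in V_{s_k^{-1}}$. Consider
$$q_k=q\big(\varepsilon_k^{-1}w_k^{-1}\lambda,\ \varepsilon_kw_k^{-1}\mu\big).$$
It has area one, its vertical lamination has length one, and its projective pair lies in the compact subset $\bigcup_{s\ne t}V_s\times V_t$ of $\mathcal P$. By (F5), the $q_k$ lie in a compact set of differentials with simple zeros. In particular, the lengths of their saddle connections are bounded below.

As a flat surface, $q_k$ is obtained from $q(\lambda,\mu)$ by multiplying vertical lengths by $\varepsilon_k$ and horizontal lengths by $\varepsilon_k^{-1}$. So $q(\lambda,\mu)$ has no vertical saddle connection. Its zeros are simple, so $\lambda$ is minimal and maximal. The Teichmüller ray contracting $\lambda$ returns to a compact subset of moduli space at arbitrarily large times. By Masur's criterion [M2], $\lambda$ is uniquely ergodic.

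**The open sets.** Fix $d$ and $\zeta$, and represent $c$ by an element of $\pi_1S_0$. Lemma 4, applied in $G^{2g}$, gives an open neighbourhood $U$ of $p_\zeta$ in $H_d$ such that
$$\rho(c_n)=(\rho\circ f_n)(c)\longrightarrow\rho(c)\qquad(\rho\in U).$$
Since $\lambda\in\mathcal M$, the geodesics $c_n$ converge to $\lambda$ in the Hausdorff topology. If some $\rho\in U$ had a dominated splitting over $T^1\lambda$, then (F4) would give $\|\rho(c_n)\|\to\infty$, a contradiction.

Every component contains some $p_\zeta$, so $\lambda$ has the required property. So does every lamination in its $\mathrm{Mod}$-orbit, which is dense. ∎

## 4. Uniform stability and the proof of Theorem 2

Fix $d$, a component $W$ of $H_d$, and an element $\gamma\in\Gamma$ representing a nonseparating simple closed curve.

### 4.1. Diagonalizing $\rho(\gamma)$

Let $W_\gamma$ be the set of irreducible $\rho\in W$ for which $\rho(\gamma)=\mathrm{diag}(z_1,\dots,z_d)$ with distinct $z_i$. Let $\mathsf T\subset G$ be the diagonal torus.

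A *weight function* is a regular function on $H_d$ that is multiplied by a character under conjugation by $\mathsf T$. Examples are $d$-th powers of entries of matrices $\rho(\eta)$, and $d$-th powers of determinants formed from columns of such matrices. Polynomials in the ratios $z_i/z_j$ are restrictions of weight functions to $W_\gamma$.

**Lemma 6.**

1. The variety $W_\gamma$ is irreducible, and every element of $\mathsf T$ with distinct eigenvalues equals $\rho(\gamma)$ for some $\rho\in W_\gamma$.
2. Let $u$ be a weight function that is not identically zero on $W_\gamma$. Then $\prod_\sigma u(\sigma\rho\sigma^{-1})$, taken over all permutation matrices, extends from $W_\gamma$ to a nonzero conjugation-invariant rational function $\hat u$ on $W$.

*Proof.* After applying an automorphism of $\Gamma$, assume $\gamma=a_g$. Let $W^\circ\subset W$ be the Zariski open set of conjugates of points of $W_\gamma$. By (F1) it is smooth and connected. Ordering the eigenlines of $\rho(\gamma)$ gives a finite covering $G\times_{\mathsf T}W_\gamma\to W^\circ$.

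Take $p_\zeta\in W$ and change the image of $a_g$ to an arbitrary $A\in G$. Since $p_\zeta(b_g)=1$, this gives a representation $\rho_A\in W$. The cyclic permutation matrix has only finitely many invariant subspaces. So for each $z\in\mathsf T$ with distinct eigenvalues, $\rho_{kzk^{-1}}$ is irreducible for generic $k\in G$.

The pairs $(k,z)$ with $\rho_{kzk^{-1}}\in W^\circ$ form a Zariski open, hence connected, subset of $G\times\mathsf T$. Its image in the covering contains an entire fibre, so the covering is connected. The $\mathsf T$-bundle $G\times W_\gamma$ over it is then smooth and connected. This proves part 1.

The product in part 2 is nonzero by part 1. It is invariant under permutations. It transforms under $\mathsf T$ by a permutation-invariant character, and such a character is trivial. It therefore descends from $G\times W_\gamma$ to an invariant regular function on $W^\circ$. ∎

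### 4.2. A lamination spiralling onto $\gamma$

Fix $\mu_0\in\mathcal M$, and let $T_\gamma$ be the Dehn twist about $\gamma$. Then $T_\gamma^n\mu_0\to\gamma$ in $\mathcal{PML}$. Let $\lambda_\gamma$ be a Hausdorff limit of a subsequence. It is maximal and contains $\gamma$.

The arcs of $T_\gamma^n\mu_0$ in the surface cut along $\gamma$ belong to finitely many homotopy classes, independent of $n$. Their lengths outside any fixed collar of $\gamma$ are therefore bounded. Hence $\gamma$ is the only minimal sublamination of $\lambda_\gamma$. The other leaves are finite in number, are isolated, and spiral onto $\gamma$ at both ends.

Let $x^+$ and $x^-$ be the attracting and repelling fixed points of $\gamma$. For each oriented nonclosed leaf of $\lambda_\gamma$, choose a lift running from $x^{-\epsilon}$ to $ax^{\epsilon'}$, where $a\in\Gamma$ and $\epsilon,\epsilon'$ are signs. Call $(\epsilon,a,\epsilon')$ its *label*. Every lift is the translate of the chosen one by a unique $\theta\in\Gamma$. Call $(\theta a,\epsilon')$ the *head* of that lift.

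Choose one lift of each plaque. For each vertex $v$ of each chosen lift, choose an edge of that lift oriented towards $v$, and let $(\eta_v,\epsilon_v)$ be its head. Thus $v=\eta_vx^{\epsilon_v}$.

Let $F^+$ be the standard flag and $F^-$ the opposite flag. To each chosen plaque associate the three flags $\rho(\eta_v)F^{\epsilon_v}$. General position of all these triples is the nonvanishing of finitely many determinants formed from columns of the $\rho(\eta_v)$. Let $u_\gamma$ be the product of their $d$-th powers. It is a weight function.

The function $u_\gamma$ is not identically zero on $W_\gamma$. Indeed, (F2) gives an irreducible $\rho\in W\cap\mathcal R(\lambda_\gamma,d)$. By (F3), we can conjugate it into $W_\gamma$ with $\xi(x^\pm)=F^\pm$. Then $u_\gamma(\rho)\ne0$.

**Definition.** Let $C$ be a positive integer. A representation is *$C$-good for $\gamma$* if it is conjugate to some $\rho\in W_\gamma$ such that, for some $R\ge2$,
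$$\|\rho\|\le R,\qquad|u_\gamma(\rho)|\ge R^{-1},\qquad|z_i/z_{i+1}|\ge R^{1/C}\quad(1\le i<d).\tag{2}$$

These sets are semialgebraic and increase with $C$. By Lemma 6, almost every $\rho\in W$ lies in $W^\circ$, satisfies $\hat u_\gamma(\rho)\ne0$, and sends $\gamma$ to an element with eigenvalues of distinct moduli. Consequently,
$$\text{almost every }\rho\in W\text{ is }C\text{-good for }\gamma\text{ for some }C.\tag{3}$$

### 4.3. The stability estimate

**Proposition 7.** For every $C$ there is an open set $V\subset\mathcal{PML}$, with $[\gamma]\in\overline V$, such that every representation that is $C$-good for $\gamma$ belongs to $\mathcal R(\lambda,d)$ for all $\lambda\in V\cap\mathcal M$.

The essential point is that $V$ does not depend on $R$.

*Proof.* It suffices to prove the conclusion for all $\lambda\in\mathcal M$ in a Hausdorff neighbourhood of $\lambda_\gamma$. Such a neighbourhood contains $T_\gamma^n\mu_0$ for infinitely many $n$, and the support map is continuous on $\mathcal M$.

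Let $\rho$ satisfy (2). Constants denoted $O(1)$ are independent of $\rho$ and $R$. Since $R\ge2$, powers of $R$ absorb multiplicative constants. Give $\mathcal F$ a unitarily invariant Riemannian metric.

**Step 1: contraction on flags.** For each fixed $\eta\in\Gamma$, the norms of $\rho(\eta)^{\pm1}$ and their Lipschitz constants on $\mathcal F$ are at most $R^{O(1)}$. Each determinant in $u_\gamma$ has modulus at most $R^{O(1)}$, so by (2) each has modulus at least $R^{-O(1)}$. The same lower bound holds when these determinants are computed with orthonormal bases of the subspaces. With this normalization their moduli are Lipschitz functions of the flags.

Each nonclosed leaf is an edge of a plaque, and $\rho(\gamma)$ fixes $F^\pm$. So for each label $(\epsilon,a,\epsilon')$, the determinants expressing transversality of $F^{-\epsilon}$ and $\rho(a)F^{\epsilon'}$ also have modulus at least $R^{-O(1)}$.

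Let $B^\pm$ be the closed balls of radius $R^{-L}$ about $F^\pm$. For a large constant $L$, we obtain:

- (a) For each chosen plaque, every triple in $\prod_v\rho(\eta_v)B^{\epsilon_v}$ is in general position.
- (b) For each label, every flag in $\rho(a)B^{\epsilon'}$ is transverse to $F^{-\epsilon}$, with determinants of modulus at least $R^{-O(1)}$.

Parametrize the flags transverse to $F^{-\epsilon}$ by the off-diagonal entries of unitriangular matrices, with $F^\epsilon$ at the origin. These coordinates are ratios of minors whose denominators are the determinants in (b). On $\rho(a)B^{\epsilon'}$, they and their derivatives are therefore at most $R^{O(1)}$.

If $\epsilon n>0$, then $\rho(\gamma^n)$ multiplies each coordinate by a number of modulus at most $R^{-|n|/C}$. Hence there is $N$, depending on $C$ but not on $\rho$ or $R$, such that:

- (c) For each label and each $n$ with $\epsilon n\ge N$, the map $\rho(\gamma^na)$ sends $B^{\epsilon'}$ into $B^\epsilon$, with derivative of norm at most $1/2$.

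**Step 2: coding nearby leaves.** Choose a collar of $\gamma$ so thin that each nonclosed leaf of $\lambda_\gamma$ meets its complement in a single arc, transverse to the boundary.

Let $\lambda\in\mathcal M$ be close to $\lambda_\gamma$. Each excursion of a leaf of $\lambda$ outside the collar follows one of these arcs. It also follows the corresponding leaf of $\lambda_\gamma$ for a long time before and after. The stays inside the collar are thus as long as we wish. They are bounded above in terms of $\lambda$, since $\gamma$ is not a leaf of $\lambda$.

Let $\ell$ be an oriented leaf of $\tilde\lambda$. Its successive excursions follow lifted leaves of $\lambda_\gamma$, with heads $(\eta_j,\epsilon_j)$ for $j\in\mathbb Z$. After excursion $j$, it moves monotonically along the axis with endpoints $\eta_jx^\pm$, towards $\eta_jx^{\epsilon_j}$. The next excursion leaves from that same axis. So, if $\lambda$ is close enough to $\lambda_\gamma$,
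$$\eta_{j+1}=\eta_j\gamma^{n_j}\alpha_j,\qquad(\epsilon_j,\alpha_j,\epsilon_{j+1})\text{ a label},\qquad N\le\epsilon_jn_j\le N'(\lambda).$$
The points $\eta_jo$ follow $\ell$ at bounded distance and with bounded gaps.

**Step 3: the Anosov property.** For $i<j$, property (c) shows that $\rho(\eta_i^{-1}\eta_j)$ has derivative of norm at most $2^{i-j}$ at some flag.

At a $k$-plane $E$, the derivative of a matrix $A$ on the Grassmannian has norm
$$\|(A|_E)^{-1}\|\cdot\|A:\mathbb C^d/E\to\mathbb C^d/AE\|\ \ge\ \sigma_{k+1}(A)/\sigma_k(A).$$
Projecting from $\mathcal F$ to each Grassmannian gives
$$\frac{\sigma_{k+1}}{\sigma_k}\big(\rho(\eta_i^{-1}\eta_j)\big)\le\mathrm{const}\cdot2^{i-j}\qquad(1\le k<d).$$
Every element of $\Gamma_\lambda$ has the form $\eta_i^{-1}\eta_j$ for some oriented leaf, up to left and right factors from a finite set. By (F3), $\rho$ is $\lambda$-Borel Anosov.

**Step 4: general position.** By (c), the compact sets $\rho(\eta_j)B^{\epsilon_j}$ decrease with $j$. Pass to a subsequence $j\to+\infty$ along which $\epsilon_j$ is constant and the unitary factors in the singular value decompositions of $\rho(\eta_j)$ converge. By (F3), $\rho(\eta_j)F\to\xi(\ell^+)$ for an open dense set of flags $F$, where $\ell^+$ is the forward endpoint of $\ell$. Taking $F\in B^{\epsilon_j}$, we conclude that
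$$\xi(\ell^+)\in\rho(\eta_j)B^{\epsilon_j}\qquad\text{for every }j\in\mathbb Z.$$

Each plaque of $\lambda$ has a lift close to one of the chosen plaques of $\tilde\lambda_\gamma$. Consider its vertex near $v$. The corresponding oriented edge has $(\eta_v,\epsilon_v)$ among its heads, so the flag at this vertex lies in $\rho(\eta_v)B^{\epsilon_v}$. By (a), the three flags are in general position. ∎

**Proof of Theorem 2.** Choose a probability measure on $W$ equivalent to Lebesgue measure, and let $k\ge1$. By (3) and Proposition 7, every nonseparating curve lies in the closure of an open set $V$ such that $W\setminus\mathcal R(\lambda,d)$ has measure less than $1/k$ for all $\lambda\in V\cap\mathcal M$.

Nonseparating curves are dense in $\mathcal{PML}$, so the union $O_{d,W,k}$ of these open sets is dense. The residual set $\mathcal M\cap\bigcap_{d,W,k}O_{d,W,k}$ has the required property. ∎

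## 5. Almost every lamination

Now let $d\in\{2,3\}$. Fix a component $W$, and let $X=W/\!/G$ be its affine quotient. The top power $\Omega$ of Goldman's algebraic symplectic form [Go] defines a $\mathrm{Mod}$-invariant measure $\nu=|\Omega|^2$ on $X$, in the Lebesgue class.

The measure $\nu$ is finite on compact sets. For the component of the trivial representation, this follows from [BS, Theorem 1.1]: the symplectic form extends holomorphically to any resolution of $X$. For the other components, the root of unity in (F1) is primitive, since $d$ is prime. Taking determinants on invariant subspaces shows that all their representations are irreducible. Thus $X$ is a symplectic orbifold in that case.

Embed $X$ as a closed subvariety of an affine space, and put $R=R(x)=2+|x|$. Say that a statement holds for **most** $x$ if it holds outside a set of finite $\nu$-measure. We first show that most $x$ are good for one of finitely many curves.

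### 5.1. Polynomial estimates

**Lemma 8.** If $P$ is a nonzero rational function on $X$, then $|P(x)|\ge R^{-O(1)}$ for most $x$.

*Proof.* Let $\overline Y$ be a resolution of the projective closure of $X$, with a smooth volume $\mathrm{vol}$. The rational form $\Omega$ is locally square integrable over $X$, so its poles lie over the hyperplane at infinity. If $s$ is a local equation for the pullback of that hyperplane, then $R\asymp|s|^{-1}$. Therefore $\nu\le R^k\,\mathrm{vol}$ for some $k$.

For small $\delta>0$, the function $|P|^{-\delta}$ is integrable on $\overline Y$. On the set where $|P|\le R^{-k/\delta}$ we have $R^k\le|P|^{-\delta}$. So this set has finite $\nu$-measure. ∎

**Lemma 9.** There is a finite set $\mathcal C$ of nonseparating simple closed curves with the following property. Let $\tau(\rho)$ be the largest spectral radius of $\rho(\gamma)$ for $\gamma\in\mathcal C$. Then every $\rho\in H_d$ has a conjugate of norm at most $(2\tau(\rho))^{O(1)}$.

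*Proof.* For a tuple $A=(A_1,\dots,A_r)$ of $d\times d$ matrices, put $|A|=\max\|A_i\|$ and
$$m(A)=\inf_{k\in G}|kAk^{-1}|,\qquad s(A)=\max_w\big(\text{spectral radius of }w(A)\big)^{1/|w|},$$
where $w$ ranges over positive words of length $1,\dots,d$. We claim that
$$m(A)\le\mathrm{const}\cdot s(A).\tag{4}$$
We use a compactness argument in the spirit of [Boc]. Ufnarovskii's theorem [U] says that if all products of at most $d$ of the $A_i$ are nilpotent, then the $A_i$ generate a nilpotent algebra. They are then simultaneously strictly triangularizable. So $s(A)=0$ implies $m(A)=0$.

It follows that the continuous function $s$ has a positive minimum on the compact set $\{A:|A|=1\le|kAk^{-1}|\text{ for all }k\}$. If $m(A)>0$, a limit of a minimizing sequence of conjugates of $A/m(A)$ lies in this set. This proves (4).

Present $S$ as a $4g$-gon with opposite sides identified. Let $y_1,\dots,y_{2g}$ be the generating loops through its centre. Their ends occur in the cyclic order $y_1,\dots,y_{2g},y_1^{-1},\dots,y_{2g}^{-1}$.

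Any two of them span a one-holed torus. So for $u=y_i^{\pm1}$ and $v=y_j^{\pm1}$ with $i\ne j$, the words $u$, $uv$ and $u^2v$ represent simple curves. For $i<j<k$, the boundary curves of a regular neighbourhood of $y_i\cup y_j\cup y_k$ are, up to orientation,
$$y_iy_j^{-1}y_k\qquad\text{and}\qquad y_iy_ky_j^{-1}.$$
Let $\mathcal C$ consist of all these curves. They are nonzero in homology, hence nonseparating.

For $d=2$, apply (4) to lifts of the $\rho(y_i)$.

For $d=3$, every positive word of length at most three in $y_i,y_j^{-1},y_k$ is conjugate to a power of a curve in $\mathcal C$. By (4), this triple can be conjugated to have norms $O(\tau)$. The inverses then have norms $O(\tau^2)$. Hence every word of length at most three in the $y_i$ has spectral radius $O(\tau^6)$. Now apply (4) to all $2g$ generators. ∎

The $d$-th powers of coefficients of characteristic polynomials are regular functions on $X$, so $\tau\le R^{O(1)}$. Also $R\le(2\|\rho\|)^{O(1)}$ for any representative $\rho$ of $x$. By Lemma 9, every $x$ has a representative of norm at most $R^{O(1)}$, and there is $c>0$ such that
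$$\tau\ge R^c\quad\text{for most }x.\tag{5}$$

**Lemma 10.** Let $\gamma$ be a nonseparating simple closed curve, and let $u$ be a weight function that is not identically zero on $W_\gamma$. Most $x$ have a representative $\rho\in W_\gamma$ with
$$|z_1|\ge\dots\ge|z_d|,\qquad\|\rho\|\le R^{O(1)},\qquad|u(\rho)|\ge R^{-O(1)}.$$

*Proof.* Discard the reducible classes, which form a null set, and start with a representative of norm at most $R^{O(1)}$. Lemma 8, applied to the discriminant of $\rho(\gamma)$, gives $|z_i-z_j|\ge R^{-O(1)}$ for $i\ne j$ and most $x$.

The spectral projectors of $\rho(\gamma)$ then have norm at most $R^{O(1)}$. So do a matrix of unit eigenvectors and its inverse. Conjugating by this matrix, with the eigenvectors suitably ordered, gives the first two properties.

The function $\hat u$ of Lemma 6 descends to a rational function on $X$. By Lemma 8, $|\hat u|\ge R^{-O(1)}$ for most $x$. Each of its factors is at most $R^{O(1)}$, so each is at least $R^{-O(1)}$. ∎

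**Proposition 11.** There are nonseparating curves $\gamma_1,\dots,\gamma_m$ such that the set $E_C\subset X$ of classes that are $C$-good for none of them satisfies $\nu(E_C)\to0$ as $C\to\infty$.

*Proof.* The sets $E_C$ decrease, and their intersection is null by (3). It is enough to find one of finite measure.

It suffices to find finitely many nonseparating curves and $c'>0$ such that, for most $x$, one of them has all consecutive eigenvalue ratios of modulus at least $R^{c'}$. Indeed, Lemma 10 with $u=u_{\gamma_j}$ then gives (2), with a fixed power of $R$ in place of $R$. For $d=2$, this follows from (5).

Let $d=3$ and fix $\gamma\in\mathcal C$. We treat those $x$ for which $\rho(\gamma)$ has spectral radius at least $R^c$. This gives one large gap, and we must produce a curve with two.

**A family of curves.** Choose a pants decomposition in which $\gamma$ separates two distinct pairs of pants. Choose boundary loops $a$ and $b$, one from each and different from $\gamma$, such that $ab$ is a simple curve crossing $\gamma$ twice. The two choices of boundary component for $b$ differ by $[\gamma]\ne0$ in $H_1(S;\mathbb Z/2)$, so we can take $ab$ nonseparating. Its Dehn twists
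$$\delta_n=a\gamma^nb\gamma^{-n}$$
are nonseparating simple curves.

No off-diagonal entry of $\rho(a)^{\pm1}$ or $\rho(b)^{\pm1}$ vanishes identically on $W_\gamma$. To see this, take the essential simple arc from $\gamma$ to itself in the first pair of pants, and spin its ends around $\gamma$. This gives a simple leaf with a lift joining $x^+$ to $ax^+$. Extend its closure to a maximal lamination. By (F2), there is $\rho\in W_\gamma$ with $\rho(a)F^+$ transverse to $F^+$, so $\rho(a)^{\pm1}$ are not diagonal. Conjugation by permutation matrices preserves $W_\gamma$ and permutes the off-diagonal positions transitively. The same argument applies to $b$.

**Their traces.** For $\rho\in W_\gamma$, let $A,B,Z\in\mathrm{SL}_3(\mathbb C)$ lift $\rho(a),\rho(b),\rho(\gamma)$, and put $M_n=AZ^nBZ^{-n}$. Then
$$\operatorname{tr}(M_n^{\pm1})=\sum_{i,j}(A^{\pm1})_{ji}(B^{\pm1})_{ij}(z_i/z_j)^n.\tag{6}$$
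These are exponential sums with seven bases $\omega_1,\dots,\omega_7$, namely $1$ and the six ratios $z_i/z_j$ with $i\ne j$.

For each seven-element set $J\subset\{0,\dots,12\}$, consider the determinant $\det(\omega_s^j)_{s\le7,\,j\in J}$. It is not identically zero on $W_\gamma$. Indeed, at $[z_1:z_2:z_3]=[8:2:1]$ it is a generalized Vandermonde determinant with distinct positive nodes.

Apply Lemma 10 to the product of these determinants and the cubes of $(A^{\pm1})_{31}$ and $(B^{\pm1})_{13}$. This product is nonzero because $W_\gamma$ is irreducible. For most $x$, each factor then has modulus at least $R^{-O(1)}$.

Put $\kappa=|z_1/z_3|\ge R^c$. For every $N\ge0$, every $J$ and each sign, Cramer's rule applied to (6) gives
$$\max_{j\in J}|\operatorname{tr}(M_{N+j}^{\pm1})|\ge\kappa^NR^{-L},$$
with $L$ independent of $N$ and $x$. For each sign, at most six of the thirteen values of $j$ fail this lower bound. So some $n\in\{N,\dots,N+12\}$ satisfies it for both signs.

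On the other hand, $\|M_n^{\pm1}\|\le\kappa^NR^{O(1)}$. The eigenvalues $w_1,w_2,w_3$ of $M_n$, in decreasing order of modulus, therefore satisfy
$$\log|w_1|=N\log\kappa+O(\log R),\qquad\log|w_3|=-N\log\kappa+O(\log R),$$
with constants independent of $N$. Since $\det M_n=1$, we get $\log|w_2|=O(\log R)$. For one sufficiently large fixed $N$, both $|w_1/w_2|$ and $|w_2/w_3|$ are at least $R$.

The curves $\delta_N,\dots,\delta_{N+12}$, taken for all $\gamma\in\mathcal C$, form the required list. ∎

### 5.2. Spreading a set of laminations

**Lemma 12.** Let $A\subset\mathcal{PML}$ have positive outer measure, and let $V_1,\dots,V_m$ be nonempty open sets. Then some $\mathrm{Mod}$-translate of $A$ meets every $V_j$.

*Proof.* This is a version of Hopf's argument. Since the $V_j$ are open, we may replace $A$ by its closure.

Let $Q$ be the space of filling pairs with $i(\lambda,\mu)=1$, and let $\pi:Q\to Q/\mathrm{Mod}$ be the projection. The Teichmüller flow is $g_t(\lambda,\mu)=(e^{-t}\lambda,e^t\mu)$. By Masur and Veech [M1, V], it is ergodic on $Q/\mathrm{Mod}$ for a probability measure $\mathfrak m$ whose lift is in the Lebesgue class of $\mathcal{PML}^2\times\mathbb R$. Also, almost every lamination is filling and uniquely ergodic.

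Choose a compact set $D\subset Q$ of positive measure whose first coordinates project into $A$. Choose an open set $D'\supset D$ with
$$\mathfrak m(\pi(D'\setminus D))<\mathfrak m(\pi D)/m.\tag{7}$$
By Fubini's theorem, there are points $q_j=(\lambda_j,\mu)\in Q$ such that $[\lambda_j]\in V_j$, the common lamination $\mu$ is filling and uniquely ergodic, and each $\pi q_j$ is Birkhoff generic for the two sets in (7).

*Claim.* For all large $t$ and all $\phi\in\mathrm{Mod}$, if $\phi g_tq_1\in D$, then $\phi g_tq_j\in D'$ for every $j$.

By compactness, it suffices to consider $t_n\to\infty$ with $\phi_ng_{t_n}q_1\to(\lambda_\infty,\mu_\infty)\in D$, and to show that $\phi_ng_{t_n}q_j$ has the same limit. For a simple closed curve $\alpha$, put $\alpha_n=e^{-t_n}\phi_n^{-1}\alpha$. Then
$$i(\alpha_n,\lambda_1)\to i(\alpha,\lambda_\infty),\qquad i(\alpha_n,\mu)=e^{-2t_n}i(\alpha,e^{t_n}\phi_n\mu)\to0.$$
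Since $(\lambda_1,\mu)$ fills, the $\alpha_n$ are bounded in $\mathcal{ML}$. Every limit has zero intersection with $\mu$, so it is a multiple of $\mu$. Hence $\alpha_n\to i(\alpha,\lambda_\infty)\mu$, and
$$i(\alpha,e^{-t_n}\phi_n\lambda_j)=i(\alpha_n,\lambda_j)\to i(\alpha,\lambda_\infty).$$
This holds for every $\alpha$, which proves the claim.

By (7), there are arbitrarily large $t$ for which $\pi g_tq_1\in\pi D$ and no $\pi g_tq_j$ lies in $\pi(D'\setminus D)$. For such a $t$, the claim gives one $\phi$ with $\phi g_tq_j\in D$ for all $j$. Then $[\lambda_j]\in V_j\cap\phi^{-1}A$ for all $j$. ∎

### 5.3. Proof of Theorem 3

For $\lambda\in\mathcal M$, let $Z(\lambda)\subset X$ be the set of classes of irreducible representations in $W\setminus\mathcal R(\lambda,d)$. We must show that $\nu(Z(\lambda))=0$ for almost every $\lambda$. Suppose not, and take $\gamma_1,\dots,\gamma_m$ from Proposition 11.

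Apply the Lebesgue density theorem, using a countable family of coordinate balls in $X$. It gives a ball $Y$ with $0<\nu(Y)<\infty$, and a set $A\subset\mathcal M$ of positive outer measure, such that
$$\nu(Y\setminus Z(\lambda))<\frac{\nu(Y)}{2m}\qquad(\lambda\in A).$$

By Proposition 11, choose $C$ with $\nu(E_C)<\nu(Y)/2$. Let $V_j$ be the open set given by Proposition 7 for $\gamma_j$ and $C$. Lemma 12 gives $\phi\in\mathrm{Mod}$ and $\lambda_1,\dots,\lambda_m\in A$ with $\phi\lambda_j\in V_j$.

A class in $Z(\phi\lambda_j)$ is not $C$-good for $\gamma_j$. Since $\nu$ is $\mathrm{Mod}$-invariant,
$$\frac{\nu(Y)}2\le\nu\Big(\bigcap_jZ(\lambda_j)\Big)=\nu\Big(\bigcap_jZ(\phi\lambda_j)\Big)\le\nu(E_C)<\frac{\nu(Y)}2.$$
This is a contradiction. Applying the argument to each of the $d$ components proves the theorem. ∎

## References

- [BDV] C. Bonatti, L. Díaz, M. Viana, *Dynamics Beyond Uniform Hyperbolicity*, Springer, 2005.
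- [Boc] J. Bochi, Inequalities for numerical invariants of sets of matrices, *Linear Algebra Appl.* 368 (2003).
- [Bon] F. Bonahon, Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form, *Ann. Fac. Sci. Toulouse* 5 (1996).
- [BS] G. Bellamy, T. Schedler, Symplectic resolutions of character varieties, *Geom. Topol.* 27 (2023); arXiv:1909.12545.
- [CEG] R. Canary, D. Epstein, P. Green, Notes on notes of Thurston, in *Fundamentals of Hyperbolic Geometry*, Cambridge, 2006.
- [FG] V. Fock, A. Goncharov, Moduli spaces of local systems and higher Teichmüller theory, *Publ. Math. IHÉS* 103 (2006).
- [FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).
- [Gh] É. Ghys, Sur les groupes engendrés par des difféomorphismes proches de l'identité, *Bol. Soc. Brasil. Mat.* 24 (1993).
- [GM] F. Gardiner, H. Masur, Extremal length geometry of Teichmüller space, *Complex Variables* 16 (1991).
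- [GMB] S. Ghazouani, F. Martin-Baillon, Spectrum of SL(2,R)-characters: the once-punctured torus case, arXiv:2603.25714.
- [Go] W. Goldman, The symplectic nature of fundamental groups of surfaces, *Adv. Math.* 54 (1984).
- [Li] J. Li, The space of surface group representations, *Manuscripta Math.* 78 (1993).
- [M1] H. Masur, Interval exchange transformations and measured foliations, *Ann. of Math.* 115 (1982).
- [M2] H. Masur, Hausdorff dimension of the set of nonergodic foliations of a quadratic differential, *Duke Math. J.* 66 (1992).
- [MMMZ1] S. Maloni, G. Martone, F. Mazzoli, T. Zhang, $d$-Pleated surfaces and their shear-bend coordinates, arXiv:2305.11780.
- [MMMZ2] S. Maloni, G. Martone, F. Mazzoli, T. Zhang, Topology of the space of $d$-pleated surfaces, arXiv:2508.04813.
- [RR] J. Rebelo, R. Roeder, Dynamics of groups of automorphisms of character varieties and Fatou/Julia decomposition for Painlevé 6, arXiv:2104.09256.
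- [Th] W. Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, *Bull. Amer. Math. Soc.* 19 (1988).
- [U] V. Ufnarovskii, An independence theorem and its consequences, *Math. USSR-Sb.* 56 (1987), 121–129.
- [V] W. Veech, The Teichmüller geodesic flow, *Ann. of Math.* 124 (1986).
- [W] T. Wang, Anosov representations over closed subflows, arXiv:2112.11305, Theorem 1.1; see also arXiv:2309.15636, Theorem 3.11.
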